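# Tarski's theorem up to interpretability: global evaluation in finitely axiomatized theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global quotation and evaluation must at least satisfy the law of disquotation for the sentences of the underlying theory. By Tarski's theorem, that theory cannot define such an evaluator. We prove that a consistent finitely axiomatized theory that can form finite sets cannot even interpret one. This answers a question posed by Enayat in 2014 and proves Visser's conjecture in its strong form, for Vaught theories.

The main step answers another question of Visser: every finitely axiomatized definition of truth defines satisfaction. The same method shows that every finitely axiomatized extension of PA or ZF, in any larger language, defines satisfaction for the original language. We also show that the coding hypothesis cannot be weakened to the interpretability of Robinson's theory R.

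## 1. Introduction

### The problem

Farmer [3] distinguishes *local* reflection, which evaluates a limited class of expressions, from *global* reflection, which quotes and evaluates the whole language. He asks whether global reflection can be implemented in a traditional logic. His solutions extend the underlying system: Church's type theory in [3], and NBG set theory in his earlier logic Chiron. Is a stronger system really needed?

The least that a global evaluator must do is evaluate closed, evaluation-free formulas. For a theory $U$, let $\mathrm{TB}(U)$ be $U$ together with a new predicate $T$ and the *Tarski biconditionals*
$$T(\ulcorner\varphi\urcorner)\leftrightarrow\varphi\qquad(\varphi\text{ a sentence in the language of }U).$$
Tarski's theorem rules out defining $T$ in $U$. It leaves open an implementation by *interpretation*, which may also change the domain and the meaning of the old symbols. Such implementations exist for PA and ZF. Each finite set of biconditionals can be satisfied by a definition by cases, and Orey's compactness theorem then gives an interpretation of all of them.

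In 2014 Enayat asked whether a finitely axiomatized theory can do the same; see [11]. Call $U$ a **Vaught theory** if, for some formula $y\in s$ and every $k\ge0$, it proves
$$\forall x_0\dots x_{k-1}\,\exists s\,\forall y\,\Big(y\in s\leftrightarrow\bigvee_{i<k}y=x_i\Big).$$
Every sequential theory is Vaught. Examples are elementary arithmetic EA, $I\Sigma_n$, PA, $\mathrm{ACA}_0$, ZF and NBG.

### Previous results

Visser [11] conjectured that no consistent finitely axiomatized sequential theory $U$ interprets $\mathrm{TB}(U)$. He also made the stronger conjecture for Vaught theories. He gave a negative answer to the analogue of Enayat's question for the stronger *uniform* biconditionals
$$\forall x\,\big(S(\ulcorner\psi\urcorner,x)\leftrightarrow\psi(x)\big).\tag{1}$$
Pakhomov and Visser [7] proved a related impossibility theorem with predicative comprehension in place of disquotation.

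Visser also asked whether some finitely axiomatized extension of arithmetic defines truth for arithmetical sentences without defining a predicate satisfying the uniform biconditionals. This question motivated Gruza and Łełyk [4], who left it open. Łełyk and Wcisło [5] showed that the infinite theory $\mathrm{TB}(U)$, for sequential $U$, does not define such a predicate.

To my knowledge, both conjectures and this question have remained open.

### New results

Interpretations may have any finite dimension, use parameters and redefine equality.

**Theorem A.** *Let $U$ be a consistent Vaught theory and let $C$ be finitely axiomatized. If $C$ interprets $\mathrm{TB}(U)$, then $U$ does not interpret $C$. In particular, no consistent finitely axiomatized Vaught theory $U$ interprets $\mathrm{TB}(U)$.*

This proves both conjectures. For example, if NBG is consistent, then no extension of it by global quotation and evaluation can be interpreted in NBG.

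Write $\Sigma_n$ and $\Pi_n$ for the prenex classes, counting blocks of quantifiers and working up to logical equivalence. A set of formulas is **bounded** if it lies in some $\Sigma_n$. A theory is bounded if it has a bounded set of axioms.

An interpretation $K$ of $U$ in $B$ is **uniformly restricted** if there is an $m$ such that, for every formula $\psi$, the translation $\psi^K$ is $B$-equivalent to a $\Sigma_m$ formula. It is **sententially restricted** [11] if this holds for every sentence $\psi$. If $K$ has parameters, the equivalences are required for all admissible parameters.

**Theorem B.** *Let $K$ interpret a Vaught theory $U$ in a bounded recursively enumerable (r.e.) theory $B$. Suppose that either*

*(a) $K$ is sententially restricted, or*

*(b) $U$ proves induction on its numbers for all formulas of its language.*

*Then $K$ is uniformly restricted.*

**Corollary.** *Let $B$ be a finitely axiomatized extension of a Vaught theory $U$ in a larger language. Suppose that $B$ defines truth for the sentences of $U$, or that $U$ has full induction, as PA and ZF do. Then there is a formula $S$ such that $B$ proves (1) for every formula $\psi(x)$ of $U$.*

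This answers Visser's question negatively. Over EA, scheme (1) is interdefinable with the scheme $\mathrm{UTB}^-$ used in [4]; see [5, §2].

The corollary bears on two points in [3]. Farmer observes that quoting only closed expressions avoids his design problems but loses most applications. In a finitely axiomatized system, however, an evaluator for closed formulas already defines one for open formulas. He also uses evaluation to express the induction schema by one formula. The corollary gives a converse: finitely many axioms that imply the schema must define an evaluator.

Finally, self-reference alone does not suffice for Theorem A.

**Theorem C.** *There is a consistent finitely axiomatized theory $A$ that interprets Robinson's theory R and interprets $\mathrm{TB}(A)$, for every computable Gödel numbering.*

Visser [11] had a decidable example with a specially designed numbering. He asked whether an example exists with a polynomial-time numbering. Theorem C answers this affirmatively.

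## 2. Conventions and coding

Signatures are finite and relational, with equality; functions are represented by their graphs. We add constants when naming parameters.

An interpretation $K$ has a definable, provably nonempty set of admissible parameters $p$. It turns a model $M$ into a quotient structure $K_p(M)$. The formula $\psi^K$ includes the condition that its free variables lie in the domain of $K$. Translation takes bounded sets of formulas to bounded sets.

Every Vaught theory has a one-dimensional parameter-free interpretation of R [11, §2.2]. We fix one; in Theorem B(b) we fix one for which induction holds. Its elements are called *numbers*, and its equality is written $\approx$. We use these standard facts about R [9]:

- In every model, the standard numbers form an initial segment isomorphic to $(\mathbb N,+,\times,\le)$.
- Computable relations and functions are representable.
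- The diagonal lemma holds in every theory that interprets R in this way.

Let $\nu_i(u)$ say that $u$ is reached from zero by $i$ successor steps. These formulas form a bounded set, since the intermediate steps need only one existential block. We write $\theta(\underline i)$ for $\exists u\,(\nu_i(u)\wedge\theta(u))$, and treat $\ulcorner\varphi\urcorner$ in the same way.

It follows that **an interpretation of $\mathrm{TB}(U)$ gives a sententially restricted interpretation of $U$**. This is the only property of quotation used in Theorem A. It also holds for quotation by arbitrary closed terms of a finite signature.

Kuratowski pairs can be formed in a Vaught theory. They need not be unique, but they determine their components. Let $\mathrm{val}(s,u,x)$ say that some member of $s$ is a pair $\langle u',x\rangle$ with $u'\approx u$. Say that $s$ **codes** $(x_0,\dots,x_{k-1})$ if
$$\forall u,x\,\Big(\mathrm{val}(s,u,x)\leftrightarrow\bigvee_{i<k}(\nu_i(u)\wedge x=x_i)\Big).$$
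Every finite tuple has a code. The formulas "$s$ codes $\bar x$", for all lengths, form a bounded set.

The next lemma is the usual construction of partial satisfaction predicates; compare [10]. The proof search in part (b) follows [11].

**Lemma 1.** *Let $U$ be a Vaught theory and fix $m$.*

*(a) For each $r$ there is a formula $W(e,s,x_0,\dots,x_{r-1})$ such that, in every model of $U$, every $r$-ary relation that is $\Sigma_m$-definable with parameters equals $W(e,s,\cdot)$ for some $e,s$.*

*(b) Suppose that $U$ is r.e. and that $(\psi_i(x))_{i\in\mathbb N}$ is a computable sequence of formulas, each $U$-equivalent to a $\Sigma_m$ formula. Then there is a formula $S$ such that $U\vdash\forall x\,(S(\underline i,x)\leftrightarrow\psi_i(x))$ for all $i$.*

*Proof.* Consider prenex $\Sigma_m$ formulas $\varphi(v_0,\dots,v_{k-1})$ whose bound variables are distinct and have indices at least $k$, and whose matrix is in disjunctive normal form. Number these formulas so that the code $e$ exceeds $k$, all variable indices and the number of disjuncts.

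Call $s$ an $e$-assignment if for each $u\le e$ there is exactly one $x$ with $\mathrm{val}(s,u,x)$. Write $s'\sim_j s$ if $s'$ is an $e$-assignment that agrees with $s$ at every $u\le e$ that is not the index of a variable in the $j$-th block.

Let $\mathrm{Mat}(e,s)$ say that some $i\le e$ indexes a disjunct all of whose literals hold of the values of $s$. This is expressible with quantifiers bounded by $e$, representations of computable syntactic relations, and one clause for each relation symbol and sign.

Let $\mathrm{Sat}_m(e,s)$ say that some $e$-assignment $s_0$ has all the values of $s$ and satisfies
$$(\exists s_1\sim_1s_0)(\forall s_2\sim_2s_1)\cdots\mathrm{Mat}(e,s_m).$$
For standard $e$, all the syntactic relations are evaluated at standard arguments and are therefore correct. Every $(e+1)$-tuple is the list of values of an $e$-assignment. So if $e$ represents the code of $\varphi$ and $s$ codes $\bar x$, then $\mathrm{Sat}_m(e,s)$ is equivalent to $\varphi(\bar x)$.

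For (a), let $W$ say that $\mathrm{Sat}_m(e,s')$ holds for some $s'$ obtained from $s$ by replacing its values at $0,\dots,r-1$ with $x_0,\dots,x_{r-1}$.

For (b), proof search computes the code $f(i)$ of a normal form equivalent to $\psi_i$. Using a representation of $f$, let $S(u,x)$ say that $\mathrm{Sat}_m(f(u),s)$ holds for some code $s$ of $(x)$. ∎

## 3. A dichotomy for interpretations

We show that either all formulas of an interpreted Vaught structure have bounded complexity in the ambient model, or the ambient model can be extended so that the interpreted structure defines its standard numbers. The extension preserves all facts of a prescribed complexity.

Write $M\preceq_nN$ if $M$ is a substructure of $N$ and they agree on $\Sigma_n$ formulas with parameters from $M$. Then $\Sigma_{n+1}$ formulas persist upward and $\Pi_{n+1}$ formulas persist downward. The union of a $\preceq_n$-chain is a $\preceq_n$-extension of every member. The classes $\Sigma_n(M)$ and $\Pi_n(M)$ allow parameters from $M$.

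We use the Łoś–Tarski theorem [1] in this form: *if a formula persists downward along $\preceq_n$ between models of a theory, then it is equivalent in that theory to a $\Pi_{n+1}$ formula.* This follows from the usual statement by adding predicates for the $\Sigma_n$ formulas.

**Lemma 2.** *Let $\varphi(\bar x)$ be a $\Sigma_{n+1}(M)$ formula that is not equivalent in $M$ to any $\Pi_{n+1}(M)$ formula. For every $k$ there are elementary extensions $M_0,\dots,M_k$ of $M$ and tuples $\bar a_0,\dots,\bar a_{k-1}$ in $M_0$ such that*
$$M_0\preceq_nM_1\preceq_n\cdots\preceq_nM_k,\qquad M_j\models\varphi(\bar a_i)\iff i<j.$$

*Proof.* Apply the Łoś–Tarski theorem to the elementary diagram of $M$. We obtain elementary extensions $P,Q$ of $M$ with $P\preceq_nQ$, and a tuple $\bar a$ in $P$, such that
$$P\models\neg\varphi(\bar a),\qquad Q\models\varphi(\bar a).$$
Let $p$ be the complete type of $\bar a$ over $M$, computed in $P$.

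*Claim.* If $N\succeq M$ and $\bar b$ realizes $p$ in $N$, then there is $N'\succeq M$ with $N\preceq_nN'$ and $N'\models\varphi(\bar b)$.

Let $\delta(\bar b,\bar c)$ be a finite conjunction of $\Sigma_n(N)$ and $\Pi_n(N)$ sentences true in $N$, with parameters from $M$ suppressed. Then $\exists\bar z\,\delta(\bar x,\bar z)$ belongs to $p$. So $P\models\delta(\bar a,\bar c')$ for some $\bar c'$. Hence $Q$ satisfies $\delta(\bar a,\bar c')\wedge\varphi(\bar a)$ and the elementary diagram of $M$. Compactness proves the claim.

Now use induction on $k$. For $k=0$, take $M_0=M$. Suppose that a chain for $k$ is given. Regard it as one structure, with predicates for the $M_j$ and constants for the $\bar a_i$ and the elements of $M$. All the required properties of the chain pass to elementary extensions of this structure.

Since $M\preceq P$, every finite part of $p$ is realized in $M$. Such a realization satisfies that finite part in every $M_j$, because $M\preceq M_j$. After passing to an elementary extension of the chain, we may therefore assume that one tuple $\bar a_k$ in $M_0$ realizes $p$ in *each* of $M_0,\dots,M_k$. In particular, $\varphi(\bar a_k)$ is false in all of them.

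Apply the claim to $M_k$ and $\bar a_k$ to obtain $M_{k+1}$. There $\varphi(\bar a_k)$ holds. The earlier instances $\varphi(\bar a_i)$ hold by upward persistence. ∎

**Proposition 3.** *Let $K$ be a parameter-free interpretation of a Vaught theory $U$ in a bounded theory $B$. For all sufficiently large $n$, every $M\models B$ satisfies at least one of the following.*

*(i) Every $\psi^K$ is equivalent in $M$ to a $\Sigma_{n+1}(M)$ formula.*

*(ii) There is $M'\models B$ with $M\preceq_nM'$ such that $K(M')$ defines its set of standard numbers without parameters.*

*Proof.* Take $n$ so large that the following are all $\Sigma_n$:

- the axioms of $B$ and the formulas that define $K$;
- the $K$-translations of "$u$ is a number", of $\mathrm{val}$, of all $\nu_i$, and of all formulas "$s$ codes $\bar x$".

These formulas are absolute along $\preceq_n$. In particular, if $N\preceq_nN'$ are models of $B$, we may regard $K(N)$ as a substructure of $K(N')$.

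Build formulas from atomic ones using $\neg,\wedge,\exists$. Call a formula $\theta$ of $U$ *tame* if $\theta^K$ is equivalent in $M$ both to a $\Sigma_{n+1}(M)$ formula and to a $\Pi_{n+1}(M)$ formula. Atomic formulas are tame, and Boolean combinations of tame formulas are tame.

Suppose that (i) fails. A shortest formula that is not tame has the form
$$\psi(x_1,\dots,x_r)=\exists y\,\theta(\bar x,y),$$
where $\theta$ and all its subformulas are tame. Thus $\psi^K$ is equivalent in $M$ to a $\Sigma_{n+1}(M)$ formula, but to no $\Pi_{n+1}(M)$ formula. The equivalence holds in all elementary extensions of $M$, so Lemma 2 applies to $\psi^K$. Put
$$\chi(u,s_1,\dots,s_r):=\exists\bar x\,\Big(\bigwedge_{t=1}^r\mathrm{val}(s_t,u,x_t)\wedge\psi(\bar x)\Big).$$

*Step 1: an infinite chain.* Given $k$, take the chain and tuples from Lemma 2. Each $\bar a_i$ represents an $r$-tuple of elements of $K(M_0)$, because the domain condition holds in $M_k$ and is absolute.

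In $K(M_0)$, let $s_t$ code the list of the $t$-th coordinates of $\bar a_0,\dots,\bar a_{k-1}$. It codes the same list in every $K(M_j)$. Hence, for $j\le k$,
$$K(M_j)\models\forall u\,\Big(\chi(u,\bar s)\leftrightarrow\bigvee_{i<j}\nu_i(u)\Big).\tag{2}$$
The length of $\bar s$ is independent of $k$. Apply compactness, with a predicate for each $M_j$ and constants for $\bar s$ and the elements of $M$. We obtain an infinite chain
$$M_0\preceq_nM_1\preceq_n\cdots$$
of elementary extensions of $M$, and a tuple $\bar s$ in $K(M_0)$, such that (2) holds for every $j$.

Let $M'$ be the union. Then $M\preceq_nM'$, so $M'\models B$. Also $K(M')=\bigcup_jK(M_j)$.

*Step 2: absoluteness.* A tame formula has the same truth value in $K(M_j)$ and $K(M_l)$, for $j\le l$ and arguments from $K(M_j)$. Indeed, its $\Sigma_{n+1}$ form persists upward and its $\Pi_{n+1}$ form persists downward.

We show by induction that every subformula of $\theta$ is absolute between each $K(M_j)$ and $K(M')$. The atomic and Boolean cases are immediate. Consider a subformula $\exists z\,\eta$. A witness in $K(M_j)$ remains a witness in $K(M')$, by the induction hypothesis. Conversely, a witness in $K(M')$ lies in some $K(M_l)$ with $l\ge j$ and is a witness there. Since $\exists z\,\eta$ is tame, it then holds in $K(M_j)$.

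*Step 3: defining the standard numbers.* By Step 2, $\chi$ is an existential quantification of a conjunction of absolute formulas. So $\chi(u,\bar s)$ holds in $K(M')$ exactly when it holds in some $K(M_j)$. By (2), this happens exactly when $u$ is a standard number.

To remove the parameters, let $\mathrm{Ind}(\bar z)$ say that $\chi(\cdot,\bar z)$ contains zero and is closed under successor. Every such set contains the standard numbers, and $\bar z=\bar s$ gives exactly those numbers. They are therefore defined by
$$\forall\bar z\,\big(\mathrm{Ind}(\bar z)\to\chi(u,\bar z)\big).\qquad∎$$

## 4. From truth to satisfaction

*Proof of Theorem B.* Name the parameters of $K$ by constants, and add their admissibility condition to $B$. We may thus assume that $K$ has no parameters.

Take $n$ as in Proposition 3. In case (a), also take $n$ so large that every translated sentence is $B$-equivalent to a $\Sigma_n$ sentence. Fix a formula $\psi$ of $U$. We show that $\psi^K$ is $B$-equivalent to a $\Sigma_{n+3}$ formula.

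A *certificate* $c$ assigns to each subformula $\theta(\bar x)$ of $\psi$ a $\Sigma_{n+1}$ formula $\sigma^c_\theta(\bar x,\bar z)$, with a common list $\bar z$ of additional variables. Here each variable of $\theta$ stands for a tuple, as in $\theta^K$. Let $\mathrm{OK}_c(\bar z)$ assert the following clauses for all arguments in the domain $\delta_K$ of $K$:
$$\begin{aligned}
\sigma^c_\theta&\leftrightarrow\theta^K\quad(\theta\text{ atomic}),&
\sigma^c_{\neg\theta}&\leftrightarrow\neg\sigma^c_\theta,\\
\sigma^c_{\theta\wedge\eta}&\leftrightarrow\sigma^c_\theta\wedge\sigma^c_\eta,&
\sigma^c_{\exists y\theta}&\leftrightarrow\exists y\,(\delta_K(y)\wedge\sigma^c_\theta).
\end{aligned}$$
This formula is $\Pi_{n+2}$. By induction on subformulas, it implies that $\sigma^c_\psi$ and $\psi^K$ agree on the domain of $K$. Conversely, if $M$ satisfies alternative (i) of Proposition 3, then $M\models\exists\bar z\,\mathrm{OK}_c(\bar z)$ for some $c$.

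We claim that the r.e. theory
$$B^*=B+\{\neg\exists\bar z\,\mathrm{OK}_c(\bar z):c\text{ a certificate}\}$$
is inconsistent. Suppose otherwise. Every model $M$ of $B^*$ fails (i), and so has an extension $M'$ as in (ii).

*Case (a).* The Lindenbaum construction gives a completion of $B^*$ computable from the halting problem. Take $M$ to be a model of this completion. The models $M$ and $M'$ satisfy $B$ and agree on $\Sigma_n$ sentences. Hence $K(M)\equiv K(M')$. Since $K(M')$ defines its standard numbers without parameters, we have many-one reductions
$$\mathrm{Th}(\mathbb N)\le_m\mathrm{Th}(K(M'))=\mathrm{Th}(K(M))\le_m\mathrm{Th}(M).$$
This is impossible, because true arithmetic is not arithmetical.

*Case (b).* By compactness, choose $M$ so that $K(M)$ has a nonstandard number. It remains a nonstandard number in $K(M')$, by the choice of $n$. Induction then fails in $K(M')$ for the formula defining the standard numbers. This contradicts $K(M')\models U$.

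So $B^*$ is inconsistent. There is therefore a finite set $F$ of certificates such that $B\vdash\bigvee_{c\in F}\exists\bar z\,\mathrm{OK}_c(\bar z)$. On the domain of $K$, the theory $B$ proves
$$\psi^K(\bar x)\leftrightarrow\bigvee_{c\in F}\exists\bar z\,\big(\mathrm{OK}_c(\bar z)\wedge\sigma^c_\psi(\bar x,\bar z)\big).$$
The right side, conjoined with the domain conditions, is $\Sigma_{n+3}$. The number $n$ does not depend on $\psi$. ∎

*Proof of the Corollary.* Apply Theorem B to the identity interpretation of $U$ in $B$. The theory $B$ is itself Vaught, so Lemma 1(b), applied to $B$, supplies $S$. ∎

## 5. Proof of Theorem A

The last step is a diagonal argument in the style of Gödel's second incompleteness theorem and Montague's theorem [6].

Suppose that $K$ is a sententially restricted interpretation of $U$ in $C$, and that $L$ interprets $C$ in $U$. Only finitely many axioms of $U$ are needed for $L$. Replace $U$ by these axioms together with the Vaught axioms, and choose its numbers using the latter. Now $U$ is r.e., and the hypotheses on $K$ and $L$ still hold.

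By Theorem B, $K$ is uniformly restricted. So is the composite interpretation of $U$ in itself, say with bound $m$. Call any structure $K_p(L_q(M))$, with admissible parameters, a **child** of $M\models U$. Every model of $U$ has a child, and every child is a model of $U$.

**Step 1: a universal family.** *There is one translation $J$, with parameters $\bar e$, such that the following holds for every $M\models U$. Every model of $C$ interpretable with parameters in a child of $M$ is isomorphic to some $J_{\bar e}(M)$.*

Let $N$ be such a model. Composing interpretations presents $N$ as a quotient of a subset of $M^d$, for some $d$. By uniform restrictedness, its domain, equality and relations are all $\Sigma_m(M)$.

Represent each $d$-tuple by any of its codes. For example, replace a relation $\rho(\bar x,\bar y)$ by
$$\exists\bar x\,\bar y\,\big(s\text{ codes }\bar x\ \wedge\ t\text{ codes }\bar y\ \wedge\ \rho(\bar x,\bar y)\big).$$
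This gives a one-dimensional presentation of $N$ by $\Sigma_{m'}(M)$ formulas, where $m'$ is independent of $d$, $M$ and $N$. Define $J$ using the formulas of Lemma 1(a) for $m'$, with separate parameters for the domain, equality and each relation symbol. This proves the assertion.

**Step 2: a fixed point.** For a sentence $\varphi$ of $U$, define two further sentences of $U$.

- $\triangle\varphi$ says that every child satisfies $\varphi$.
- $\Box\varphi$ says that, whenever $J_{\bar e}$ defines a model $N$ of $C$, the structure $K_p(N)$ satisfies $\varphi$ for every admissible $p$.

The second is first-order because $C$ is finitely axiomatized. Both depend computably on $\varphi$. Since $K$ interprets $U$ in $C$,
$$U\vdash\varphi\quad\Longrightarrow\quad U\vdash\Box\varphi\quad\Longrightarrow\quad U\vdash\triangle\Box\varphi.\tag{3}$$
Every $\triangle\varphi$ is $U$-equivalent to a $\Pi_{m+1}$ sentence. By Lemma 1(b), one formula expresses $\neg\triangle\Box\varphi$ as a predicate of $\ulcorner\varphi\urcorner$. The diagonal lemma gives a sentence $G$ such that
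$$U\vdash G\leftrightarrow\neg\triangle\Box G.\tag{4}$$

**Step 3: $U$ proves $G$.** Suppose that $M_0\models U+\neg G$. Choose successive children $M_1,M_2,M_3$. By (4), $M_0\models\triangle\Box G$, so $M_1\models\Box G$. Step 1, applied to $M_1$ and its child $M_2$, gives:

> $(*)$ If $N\models C$ is interpretable with parameters in $M_2$, then $K_p(N)\models G$ for every admissible $p$.

The model $M_3$ has the form $K_p(N)$ with $N=L_q(M_2)$. Hence $M_3\models G$.

Now let $M_4$ be any child of $M_3$. Every structure $J_{\bar e}(M_4)$ is interpretable with parameters in $M_2$. So $(*)$ gives $M_4\models\Box G$. Since $M_4$ was arbitrary, $M_3\models\triangle\Box G$. By (4), $M_3\models\neg G$, a contradiction.

Thus $U\vdash G$. By (3), $U\vdash\triangle\Box G$, and by (4), $U\vdash\neg G$. This contradicts the consistency of $U$. ∎

### Further consequences

The conclusion extends to any consistent theory that is mutually interpretable, without parameters, with a Vaught theory. This is because sentential restrictedness survives composition with parameter-free interpretations. It covers Robinson's Q, which is mutually interpretable with adjunctive set theory. It also covers the wider definition of Vaught theories in [11], where membership is a relation on $d$-tuples: pass to the theory of the $d$-th powers of models.

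**Corollary 4.** *If $U$ is a consistent Vaught theory, then $\mathrm{TB}(U)$ is not mutually interpretable with any finitely axiomatized theory.*

*Proof.* If $\mathrm{TB}(U)$ interprets a finitely axiomatized $C$, then a finite part of it does. So $U$ interprets $C$, and Theorem A applies. ∎

We can also say exactly which bounded sequential theories interpret their own evaluator. Let $\mathrm{Con}_k(U)$ express consistency for proofs that use axioms with codes at most $k$ and formulas of alternation depth at most $k$. Call $U$ *reflexive* if it interprets $S^1_2+\{\mathrm{Con}_k(U):k\in\mathbb N\}$.

We use two known facts about r.e. sequential theories [8; 11, §2.2]. First, in any fixed interpretation of $S^1_2$ in $U$, each $\mathrm{Con}_k(U)$ provably holds on some definable cut. Here a cut is an initial segment closed under the arithmetical operations. Second, a reflexive theory interprets every r.e. theory whose finite parts it interprets.

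**Corollary 5.** *A bounded r.e. sequential theory $U$ interprets $\mathrm{TB}(U)$ if and only if it is reflexive.*

*Proof.* Sufficiency follows from the second fact. Conversely, Theorem B gives a uniformly restricted self-interpretation $K$. By Lemma 1(a), one definable family in $M\models U$ contains all cuts definable in $K_p(M)$. Intersect all members of this family that are cuts. The result is a cut definable in $M$. It satisfies $S^1_2$ and every $\mathrm{Con}_k(U)$, since these statements pass to smaller cuts. ∎

## 6. Proof of Theorem C

We build a finite theory whose models contain satisfaction predicates for their own initial segments. An auxiliary family of linear orders guarantees that we can always pass to a shorter segment.

### The arithmetical part

Expand the relational structure $(\mathbb N,<,+,\times)$ by relations $\mathrm{Val}$, $H$ and $\mathrm{Sat}$, as follows.

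Let $\mathrm{Val}(s,i,x)$ say that $s>0$ and that $x$ is the exponent of the $i$-th prime in $s$. Call $s$ an *$a$-assignment* if for every $i<a$ there is exactly one $x<a$ with $\mathrm{Val}(s,i,x)$.

Write $[a]$ for the substructure on $\{x:x<a\}$. Choose an infinite set $H$ of positive integers such that, whenever $a<b$ are in $H$, every function $[a]\to[a]$ is given by an $a$-assignment below $b$.

Number the formulas of the full expanded language so that a formula's code exceeds its variable indices. Let $\mathrm{Sat}(a,e,s)$ say that $e<a$ codes a formula satisfied in $[a]$ by the $a$-assignment $s$. This is a valid recursion on $a$, since $[a]$ involves $\mathrm{Sat}(a',\cdot,\cdot)$ only for $a'<a$. Call the resulting structure $\mathcal N$.

Let $\Gamma$ consist of the following finitely many axioms.

1. The order is discrete and linear, with a least element $0\notin H$. A greatest element is allowed.
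2. The graphs of addition and multiplication satisfy their recursion equations. With $y'$ the successor of $y$, when it exists, these read:
$$\begin{aligned}
x+0=z&\leftrightarrow z=x,& x+y'=z&\leftrightarrow\exists w<z\,(x+y=w\wedge w'=z),\\
x\cdot0=z&\leftrightarrow z=0,& x\cdot y'=z&\leftrightarrow\exists w\le z\,(x\cdot y=w\wedge w+x=z).
\end{aligned}$$
3. If $a<b$ are in $H$, there is an $a$-assignment below $b$. Any such assignment can be changed at one argument below $a$, to any value below $a$, giving another $a$-assignment below $b$.
4. If $a<b$ are in $H$, then $\mathrm{Sat}(a,\cdot,\cdot)$ obeys Tarski's clauses for $[a]$, for codes below $a$ and $a$-assignments below $b$.

Each clause in axiom 4 has a syntactic hypothesis, such as "$e$ is the negation of $e'$". Express it by an arithmetical $\Sigma_1$ definition relativized to $[a]$. In $\mathcal N$, the relativized hypothesis implies the actual syntactic fact. Hence $\mathcal N\models\Gamma$.

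The axioms of $\Gamma$ are preserved under taking nonempty initial segments. Every infinite model begins with a copy of $(\mathbb N,<,+,\times)$. It therefore interprets R: keep the order, and give an operation the value $0$ wherever it has no unique value.

Suppose that $a<b$ are in $H$ in a model of $\Gamma$, and that $a$ is nonstandard. Then $[a]$ verifies every true syntactic hypothesis about standard formulas. Induction on standard formulas gives, for every $a$-assignment $s<b$,
$$\mathrm{Sat}(a,\ulcorner\varphi\urcorner,s)\iff[a]\models\varphi[s].\tag{5}$$

### The theory $A$

The theory $A$ has three disjoint sorts $D,I,X$, and says the following.

- $D\models\Gamma$.
- $I$ is a discrete linear order with a first element $0$ and no last element.
- $X$ is partitioned into rows $X_i$, for $i\in I$. Each row is a nonempty discrete linear order with both endpoints.
- A partial function $f$ maps each $X_i$, minus its last element, isomorphically onto $X_{i+1}$.
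- A function $g$ is an isomorphism from $(H,<)$ onto $X_0$.

This is a finite set of axioms. For consistency, take a proper elementary extension of $\mathcal N$, and let $D$ be an initial segment ending at a nonstandard member of $H$. Take $I=\mathbb N$, and let $X_i$ be a copy of $H\cap D$ with its last $i$ elements removed.

In every model of $A$, all rows are infinite, since a finite row would be followed eventually by an empty one. Hence $H$ is infinite, and $A$ interprets R.

**Lemma 6.** *From each sentence $\varphi$ of $A$ one can compute an $A$-equivalent sentence $\varphi^*$ about $D$ alone.*

*Proof.* By compactness and proof search, it suffices to show that two models of $A$ with elementarily equivalent $D$-parts are elementarily equivalent.

We may assume that the two models form a countable recursively saturated pair. In such a pair, any two elementarily equivalent structures definable with parameters are isomorphic, by the usual back-and-forth argument [1, §2.4].

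Choose an isomorphism of the $D$-parts. Choose also an isomorphism of the $I$-parts, which is possible because the axioms for $I$ are complete. Any two rows are isomorphic, because the theory of infinite discrete orders with both endpoints is complete.

Divide $I$ into blocks of elements at finite distance from one another. In the first block, use the isomorphism of the rows $X_0$ induced through $g$. In every other block, choose one row and an isomorphism onto the corresponding row of the other model.

An isomorphism of two rows extends uniquely to the next pair of rows, and to the previous pair if there is one, so as to commute with $f$. It therefore extends throughout its block. Together these maps give an isomorphism of the two models. ∎

### The interpretation

Let $M\models A$, and let $a<b$ be the last two elements of $H$. Both are definable and nonstandard. Define $K(M)$ by replacing $D$ with $[a]$, deleting the first two elements of $I$ and their rows, and replacing $g$ with $f\circ f\circ g$. Then $K(M)\models A$.

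By Lemma 6 and (5), for every sentence $\varphi$,
$$K(M)\models\varphi\iff[a]\models\varphi^*\iff\mathrm{Sat}(a,\ulcorner\varphi^*\urcorner,s)\text{ for some $a$-assignment }s<b.$$
For any computable Gödel numbering of $A$, the code of $\varphi^*$ can be computed from the number of $\varphi$. This computation is representable in R. The standard numbers of $K(M)$ are those of $M$. So the last condition defines, uniformly in $M$, a predicate $T$ on $K(M)$ satisfying all the Tarski biconditionals. Thus $A$ interprets $\mathrm{TB}(A)$. ∎
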